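\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{notation}[lemma]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Wc}{\mathcal W}
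\newcommand{\Xc}{\mathcal X}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\Db}{D^b}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pr}{pr}

\title{Roof bundles, simple $K$-equivalence and rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rampazzo's theorem that homogeneous simple $K$-equivalences of type $A_n\times A_n$, $A^M_n$, $A^G_4$, $C_2$ and $G_2$, over any smooth projective base, preserve the derived category. The same argument gives the derived equivalence of the associated Calabi--Yau fibrations. In place of explicit sequences of mutations we use one criterion for comparing two rectangular Lefschetz decompositions of a roof bundle. In each type it is checked in a few lines from tautological filtrations.
\end{abstract}

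\maketitle

\section{Introduction}

A Fano variety of Picard rank two with two $\PP^{r-1}$-bundle structures and a common relative hyperplane bundle is called a \emph{roof} \cite{Kan}. Roofs produce two kinds of pairs which are expected to be derived equivalent. A hyperplane section of a roof determines two Calabi--Yau varieties \cite{KR2}. Moreover, a family of roofs appears as the exceptional divisor of every \emph{simple $K$-equivalence}, that is, of every $K$-equivalence resolved by one smooth blowup on each side \cite{Kan}. In the second case the expectation is an instance of the $DK$-conjecture \cite{BO02,Kaw}.

Derived equivalence is classical for standard flops \cite{BO95} and Mukai flops \cite{Kaw,Nam}, which have type $A_n\times A_n$ and $A_n^M$. It was proved for the Calabi--Yau pairs of type $G_2$ and $A_4^G$ in \cite{Kuz18,KR1}, and for the local flops of type $C_2$, $G_2$ and $A_4^G$ in \cite{Seg,Ued,Mor}. Further proofs for local flops, by tilting bundles, are given in \cite{Har,DHKR}. Rampazzo treated projective varieties and families over an arbitrary smooth projective base in \cite[Theorems 1.1 and 1.2]{Ram}. The purpose of this paper is to give a simpler proof of these two theorems.

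\begin{theorem}[Corollary \ref{cor_flops}]\label{thm_flops}
Let $\Xc_1\dashrightarrow\Xc_2$ be a simple $K$-equivalence of smooth projective varieties. Assume that its exceptional divisor is a roof bundle of type $A_n\times A_n$, $A^M_n$, $A^G_4$, $C_2$ or $G_2$ over a smooth projective variety. Then $\Db(\Xc_1)\simeq\Db(\Xc_2)$.
\end{theorem}

\begin{theorem}[Corollary \ref{cor_fibrations}]\label{thm_fibrations}
Let $\pi:\Zc\to B$ be a roof bundle of one of these types, with projective bundle structures $p_1,p_2$ and common relative hyperplane bundle $\Lc$. If $\Lc$ is basepoint-free and $s\in H^0(\Zc,\Lc)$ is general, the zero loci $X_i=Z(p_{i*}s)$ satisfy $\Db(X_1)\simeq \Db(X_2)$. If in addition the type is not $A_n\times A_n$ and $H^0(\Zc,\Lc)\to H^0(\pi^{-1}(b),\Lc)$ is surjective for all $b\in B$, then the fibers of $X_1$ and $X_2$ over a general point of $B$ form a Calabi--Yau pair associated to the roof.
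\end{theorem}

The proof in \cite{Ram} has three parts. First, for each type, an explicit sequence of mutations is performed on a hyperplane section of the roof. The collection being mutated has twenty objects in type $A_4^G$, and about $n^2$ objects in the two infinite series. Second, two additional vanishings are verified for each mutation. Third, such mutations are shown to commute with restriction to a divisor and with pushforward from a divisor. Recently, Rampazzo and Zhang \cite{RZ} extended the transfer from one fiber to all \'etale locally trivial families, and proved the $DK$-conjecture for simple $K$-equivalences of dimension at most fifteen. Their result includes types which we do not treat, but it again takes a sequence of mutations on a fiber as its input.

We work instead on the roof bundle $\Zc$ itself. The two projections give two rectangular Lefschetz decompositions of $\Db(\Zc)$, with first blocks $\Ac_1$ and $\Ac_2$. By Serre duality, such a block $\langle\Pc,\Qc\rangle$ can be \emph{rotated} to $\langle\Qc,\Pc\otimes\Lc\rangle$ without changing the categories we want to compare (Lemma \ref{lem_rotation}). The main observation is Lemma \ref{lem_levels}: as soon as a block is generated by objects from $r$ consecutive twists of $\Ac_2$, it can be rotated to $\Ac_2$, and all the required vanishings hold automatically. Starting from $\Ac_1$, this situation is reached after no rotation in type $A_n\times A_n$, one rotation in types $A_n^M$, $C_2$, $G_2$, and two rotations in type $A_4^G$.

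As a result, no mutation of an exceptional object is computed and the Borel--Weil--Bott theorem is not used. Besides general facts on semiorthogonal decompositions, we only need the standard full exceptional collections on $\PP^n$, on the quadric $Q^5$ and on $G(2,5)$.

Several ingredients come from earlier work. The use of the Serre functor to move components around goes back, for roofs, to Kuznetsov \cite{Kuz18}. Lemma \ref{lem_residual} is the standard construction of \cite{Kuz07,Kuz08b}, and Lemma \ref{lem_families} is a variant of a theorem of Samokhin \cite{Sam}. The exact sequences in the appendix also underlie the mutations of \cite{Kuz18,KR1,Mor,Ram}.

\subsection{Organization of the paper}
Section \ref{sec_construction} introduces roof bundles and the subcategories defined by homogeneous bundles. The criterion is proved in Section \ref{sec_rotations}, and the two theorems are deduced from it in Section \ref{sec_applications}. Appendix \ref{appendix} checks its hypothesis for each type.

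\section{Construction}\label{sec_construction}

\subsection{Notation and conventions}
The ground field is $\mathbb C$, and $\Db(X)$ is the bounded derived category of coherent sheaves on $X$. Functors are derived, and subcategories are strictly full and triangulated. In a semiorthogonal decomposition $\langle\Pc,\Qc\rangle$ one has $\Ext^\bullet(\Qc,\Pc)=0$, and zero components are allowed. If $X$ is smooth and projective, the components of a semiorthogonal decomposition of $\Db(X)$ are admissible, and Serre duality gives \cite{BK}
\begin{equation}\label{eq_serre}
\Db(X)=\langle\Pc,\Qc\rangle\iff \Db(X)=\langle\Qc,\Pc\otimes\omega_X^{-1}\rangle .
\end{equation}

\subsection{Homogeneous roofs}
A homogeneous roof is a roof of the form $G/P$, with $G$ semisimple and simply connected. Let $h_i:G/P\to G/P_i$, for $i=1,2$, be its $\PP^{r-1}$-bundle structures. We are concerned with the following cases.
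\[
\begin{array}{c|c|c|c|c}
\text{type}&G/P&G/P_1&G/P_2&r\\ \hline
A_n\times A_n\ (n\ge1)&\PP^n\times\PP^n&\PP^n&\PP^n&n+1\\
A_n^M\ (n\ge2)&F(1,n,n+1)&\PP^n&\PP^n&n\\
C_2&IF(1,2,4)&\PP^3&IG(2,4)&2\\
G_2&\text{complete flag variety}&Q^5&G_2/P_2\subset G(2,7)&2\\
A_4^G&F(2,3,5)&G(2,5)&G(3,5)&3
\end{array}
\]
Every line bundle on $G/P$ has the form $\Oc(a,b)=h_1^*\Oc(a)\otimes h_2^*\Oc(b)$. It has degree $b$ on the fibers of $h_1$ and degree $a$ on those of $h_2$. We put $L=\Oc(1,1)$, so that $\omega_{G/P}=L^{-r}$. Pullbacks along $h_i$ are usually omitted from the notation.

\subsection{Homogeneous roof bundles}
Let $\Gamma\subset G$ be a central subgroup, and let $\Vc$ be a principal $G/\Gamma$-bundle over a smooth projective variety $B$. Thus the structure group need not be simply connected. The associated \emph{roof bundle} and its two contractions are
\[
\Zc=(\Vc\times G/P)/G,\qquad p_i:\Zc\longrightarrow\Zc_i=(\Vc\times G/P_i)/G .
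\]
Let $\pi:\Zc\to B$ be the projection. We assume given a line bundle $\Lc$ on $\Zc$ which restricts to $L$ on every fiber of $\pi$. For objects and subcategories of $\Db(\Zc)$, the twist by $\Lc^k$ is denoted by $(k)$. The line bundle $\omega_\Zc(r)$ is trivial on the fibers of $\pi$, so it is a pullback from $B$.

Each $p_i$ is a projective bundle with relative hyperplane bundle $\Lc$. Hence Orlov's projective bundle formula \cite{Orl93} reads
\begin{equation}\label{eq_projbundle}
\Db(\Zc)=\langle\Ac_i,\Ac_i(1),\dots,\Ac_i(r-1)\rangle,\qquad \Ac_i:=p_i^*\Db(\Zc_i).
\end{equation}
We call a subcategory of $\Db(\Zc)$ \emph{$B$-stable} if it is preserved by twists by line bundles pulled back from $B$.

By descent, coherent sheaves on $\Zc$ are the $G$-equivariant coherent sheaves on $\Vc\times G/P$ on which $\Gamma$ acts trivially. Given a homogeneous vector bundle $F$ on $G/P$, let $[F]\subset\Db(\Zc)$ be the subcategory generated by the sheaves $(T\boxtimes F)^\Gamma$, where $T$ runs over the $G$-equivariant coherent sheaves on $\Vc$. For trivial $\Gamma$, these are just the pullbacks of sheaves on $B$ tensored with the bundle induced by $F$. For a set $\bF$ of homogeneous bundles, $[\bF]$ is the subcategory generated by the $[F]$ with $F\in\bF$.

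\begin{lemma}\label{lem_families}
Let $F$ and $F'$ be homogeneous vector bundles on $G/P$.
\begin{enumerate}
\item $[F]$ is $B$-stable and $[F\otimes L]=[F](1)$. If $F$ is the pullback of a homogeneous bundle on $G/P_i$, then $[F]\subset\Ac_i$.
\item If $F$ has a homogeneous filtration with quotients $F_1,\dots,F_m$, then each of $[F],[F_1],\dots,[F_m]$ lies in the subcategory generated by the others.
\item If $\Ext^\bullet_{G/P}(F,F')=0$, then $\Ext^\bullet_\Zc([F],[F'])=0$.
\item If $(E_1,\dots,E_m)$ is a full exceptional collection of homogeneous bundles on $G/P_1$, then $\Ac_1=\langle[E_1],\dots,[E_m]\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pullback of $\Lc$ to $\Vc\times G/P$ is $T_0\boxtimes L$ for an equivariant line bundle $T_0$ on $\Vc$, so (1) follows from the definition. Part (2) holds because $(T\boxtimes-)^\Gamma$ is exact. For (3), by flat base change the pullback to $\Vc$ of
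\[
\pi_*R\mathcal Hom\big((T\boxtimes F)^\Gamma,(T'\boxtimes F')^\Gamma\big)
\]
is a direct summand of $R\mathcal Hom(T,T')\otimes\Ext^\bullet(F,F')=0$.

In (4), semiorthogonality follows from (3), since $h_1^*$ is fully faithful. To prove generation, view $N\in\Db(\Zc_1)$ as an equivariant complex $N_m$ on $\Vc\times G/P_1$. For $k=m,\dots,1$ define the equivariant complexes
\[
T_k=\pr_{\Vc*}(N_k\otimes E_k^\vee),\qquad N_{k-1}=\operatorname{Cone}(T_k\boxtimes E_k\to N_k).
\]
By base change, on each $\{v\}\times G/P_1$ this is the decomposition of the restriction of $N_m$ with respect to the full exceptional collection. Hence all these restrictions of $N_0$ vanish, and $N_0=0$. Taking $\Gamma$-invariants, we see that $p_1^*N$ is an iterated extension of the objects $(T_k\boxtimes E_k)^\Gamma\in[E_k]$.
\end{proof}

\section{Lefschetz decompositions and rotations}\label{sec_rotations}

\subsection{Preparatory lemmas}
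We treat blowups and hyperplane sections together.

\begin{notation}\label{notation}
Let $\Yc$ be a smooth projective variety and $\Phi:\Db(\Zc)\to\Db(\Yc)$ a functor of one of the following two kinds.
\begin{itemize}
\item[(I)] $\Phi=f_*$, where $f:\Zc\hookrightarrow\Yc$ is the embedding of a divisor with $\Oc_\Yc(-\Zc)|_\Zc=\Lc$.
\item[(II)] $\Phi=\iota^*$, where $\iota:\Yc\hookrightarrow\Zc$ is the embedding of a divisor in $|\Lc|$.
\end{itemize}
\end{notation}

In both cases the adjunction formula gives $\Phi(N)\otimes\omega_\Yc\simeq\Phi(N\otimes\omega_\Zc\otimes\Lc)$. Therefore
\begin{equation}\label{eq_canonical}
\Phi(\Pc)\otimes\omega_\Yc^{-1}=\Phi(\Pc(r-1))\qquad\text{for every $B$-stable }\Pc .
\end{equation}
We borrow the following term from \cite{Per}.

\begin{definition}
A \emph{center} is a $B$-stable subcategory $\Ac\subset\Db(\Zc)$ which gives a semiorthogonal decomposition $\Db(\Zc)=\langle\Ac,\Ac(1),\dots,\Ac(r-1)\rangle$.
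\end{definition}

By \eqref{eq_projbundle}, $\Ac_1$ and $\Ac_2$ are centers. An inclusion of centers $\Cc\subset\Ac$ is always an equality, because
\begin{equation}\label{eq_maximal}
\Ac=\langle\Ac(1),\dots,\Ac(r-1)\rangle^\perp\subset\langle\Cc(1),\dots,\Cc(r-1)\rangle^\perp=\Cc .
\end{equation}

\begin{lemma}\label{lem_residual}
Let $\Ac$ be a center. Then $\Phi$ is fully faithful on each $\Ac(k)$, and there is a semiorthogonal decomposition
\[
\Db(\Yc)=\langle\Rc(\Ac),\Phi(\Ac),\Phi(\Ac(1)),\dots,\Phi(\Ac(r-2))\rangle ,
\]
where $\Rc(\Ac)$ is defined as the right orthogonal of the other components.
\end{lemma}

\begin{proof}
In case (I) there is a triangle $N(1)[1]\to f^*f_*N\to N$ \cite[Corollary 11.4]{Huy}. In case (II) there is a triangle $N'(-1)\to N'\to\iota_*\iota^*N'$. By adjunction, in both cases
\[
\Phi:\Ext^\bullet_\Zc(N,N')\longrightarrow\Ext^\bullet_\Yc(\Phi N,\Phi N')
\]
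is bijective whenever $\Ext^\bullet_\Zc(N(1),N')=0$. This vanishing holds for $N\in\Ac(k)$ and $N'\in\Ac(l)$ with $0\le k-l\le r-2$, which gives full faithfulness and semiorthogonality. The images are admissible because $\Ac(k)$ is admissible and $\Phi$ has both adjoints.
\end{proof}

\begin{lemma}[Rotation]\label{lem_rotation}
Let $\Pc$ and $\Qc$ be $B$-stable subcategories. Then $\langle\Pc,\Qc\rangle$ is a semiorthogonal decomposition of a center $\Ac$ if and only if $\langle\Qc,\Pc(1)\rangle$ is a semiorthogonal decomposition of a center $\Ac'$. In this case $\Rc(\Ac)\simeq\Rc(\Ac')$. In particular, $\Rc(\Ac)\simeq\Rc(\Ac(1))$ for every center $\Ac$.
\end{lemma}

\begin{proof}
Since $\Pc\otimes\omega_\Zc^{-1}=\Pc(r)$, the two statements
\begin{align*}
\Db(\Zc)&=\langle\Pc,\Qc,\Pc(1),\dots,\Pc(r-1),\Qc(r-1)\rangle,\\
\Db(\Zc)&=\langle\Qc,\Pc(1),\dots,\Pc(r-1),\Qc(r-1),\Pc(r)\rangle
\end{align*}
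are equivalent by \eqref{eq_serre}. This is the first claim. Now put $\Nc=\langle\Phi(\Qc),\Phi(\Ac(1)),\dots,\Phi(\Ac(r-2))\rangle$. Lemma \ref{lem_residual}, applied to $\Ac$ and to $\Ac'$, gives
\[
\Db(\Yc)=\langle\Rc(\Ac),\Phi(\Pc),\Nc\rangle=\langle\Rc(\Ac'),\Nc,\Phi(\Pc(r-1))\rangle .
\]
By \eqref{eq_serre} and \eqref{eq_canonical}, the second decomposition yields $\Db(\Yc)=\langle\Phi(\Pc),\Rc(\Ac'),\Nc\rangle$. Thus $\Rc(\Ac)$ and $\Rc(\Ac')$ are both equivalent to the quotient $\Nc^\perp/\Phi(\Pc)$. The last claim is the case $\Qc=0$.
\end{proof}

The next lemma takes the place of the explicit sequences of mutations.

\begin{lemma}\label{lem_levels}
Let $\Ac$ and $\Cc$ be centers. Suppose that $\Cc$ is generated by objects each of which lies in one of $\Ac(k),\dots,\Ac(k+m)$, for some $k\in\mathbb Z$ and $0\le m\le r-1$. Then $\Rc(\Cc)\simeq\Rc(\Ac)$.
\end{lemma}

\begin{proof}
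We use induction on $m$. If $m=0$, then $\Cc=\Ac(k)$ by \eqref{eq_maximal}, and Lemma \ref{lem_rotation} applies. Let $m>0$. The subcategories $\Cc_j=\Cc\cap\Ac(k+j)$, for $0\le j\le m$, are $B$-stable and generate $\Cc$. They are semiorthogonal because $m\le r-1$. Hence $\Cc=\langle\Cc_0,\dots,\Cc_m\rangle$. By Lemma \ref{lem_rotation},
\[
\Cc'=\langle\Cc_1,\dots,\Cc_m,\Cc_0(1)\rangle
\]
is a center with $\Rc(\Cc')\simeq\Rc(\Cc)$. It is generated by objects of $\Ac(k+1),\dots,\Ac(k+m)$, so $\Rc(\Cc')\simeq\Rc(\Ac)$ by induction.
\end{proof}

\subsection{Roof bundles and rotations}
We now give a condition on $G/P$ alone under which Lemma \ref{lem_levels} applies.

A bundle on $G/P$ has \emph{level} $a$ if it has the form $h_2^*F\otimes\Oc(a,b)$, with $F$ homogeneous on $G/P_2$ and $b\in\mathbb Z$. Such a bundle equals $h_2^*(F(b-a))\otimes L^a$. By Lemma \ref{lem_families}(1), the subcategory it defines lies in $\Ac_2(a)$.

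Let $F$ have a homogeneous filtration with quotients $F_1,\dots,F_m$, and suppose that a set $\bF$ contains all but one of the bundles $F,F_1,\dots,F_m$. An \emph{exchange} replaces one of those it contains by the missing one. By Lemma \ref{lem_families}(2), an exchange does not alter $[\bF]$.

\begin{assumption}\label{ass}
There is a full exceptional collection of homogeneous bundles on $G/P_1$, cut into three consecutive and possibly empty segments $(\bE_+\mid\bE_0\mid\bE_-)$, with the following properties.
\begin{itemize}
\item[(A1)] $\Ext^\bullet_{G/P}(E_-,E_+\otimes L)=0$ for all $E_-\in\bE_-$ and $E_+\in\bE_+$.
\item[(A2)] Exchanges turn the set
\[
\bF=(\bE_+\otimes L)\cup\bE_0\cup(\bE_-\otimes L^{-1})
\]
into a set of bundles whose levels lie among $r$ consecutive integers.
\end{itemize}
\end{assumption}

\begin{theorem}\label{thm_criterion}
If $G/P$ satisfies Assumption \ref{ass}, then $\Rc(\Ac_1)\simeq\Rc(\Ac_2)$ in both cases of Notation \ref{notation}.
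\end{theorem}

\begin{proof}
By Lemma \ref{lem_families}(4) we have $\Ac_1=\langle[\bE_+],[\bE_0],[\bE_-]\rangle$. Rotating the last component to the front, we get the center
\[
\langle[\bE_-](-1),[\bE_+],[\bE_0]\rangle=\langle[\bE_+],[\bE_-](-1),[\bE_0]\rangle .
\]
The right-hand side is semiorthogonal by (A1) and Lemma \ref{lem_families}(3). Rotating its first component to the end, we get the center
\[
\langle[\bE_-](-1),[\bE_0],[\bE_+](1)\rangle=[\bF].
\]
Lemma \ref{lem_rotation} gives $\Rc(\Ac_1)\simeq\Rc([\bF])$. By (A2), $[\bF]$ is generated by objects from $r$ consecutive twists of $\Ac_2$. Hence $\Rc([\bF])\simeq\Rc(\Ac_2)$ by Lemma \ref{lem_levels}.
\end{proof}

\begin{lemma}\label{lem_cases}
Assumption \ref{ass} holds in types $A_n\times A_n$, $A^M_n$, $C_2$, $G_2$ and $A^G_4$.
\end{lemma}

The proof is given in Appendix \ref{appendix}.

\section{Simple $K$-equivalence and Calabi--Yau fibrations}\label{sec_applications}

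\subsection{Derived equivalence for simple $K$-equivalences}
As in \cite{Ram}, a simple $K$-equivalence $\Xc_1\dashrightarrow\Xc_2$ with exceptional divisor the roof bundle $\Zc$ consists of the following data. For $i=1,2$, the variety $\Zc_i$ is embedded in the smooth projective variety $\Xc_i$. The blowups $g_i:\Xc_0\to\Xc_i$ along $\Zc_i$ have the same source and the same exceptional divisor $f:\Zc\hookrightarrow\Xc_0$, and $g_i|_\Zc=p_i$.

\begin{corollary}[Theorem \ref{thm_flops}]\label{cor_flops}
If $\Zc$ has one of the types of Lemma \ref{lem_cases}, then $\Db(\Xc_1)\simeq\Db(\Xc_2)$.
\end{corollary}

\begin{proof}
The line bundle $\Lc=\Oc_{\Xc_0}(-\Zc)|_\Zc$ has degree one on the fibers of $p_1$ and $p_2$, so it restricts to $L$ on the fibers of $\pi$. We are thus in case (I), with $\Yc=\Xc_0$. Orlov's blowup formula \cite{Orl93} states that $g_i^*$ is fully faithful and
\[
\Db(\Xc_0)=\langle g_i^*\Db(\Xc_i),f_*\Ac_i,\dots,f_*(\Ac_i(r-2))\rangle .
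\]
So $\Db(\Xc_i)\simeq\Rc(\Ac_i)$, and Theorem \ref{thm_criterion} applies by Lemma \ref{lem_cases}.
\end{proof}

\subsection{Derived equivalence of Calabi--Yau fibrations}
Outside type $A_n\times A_n$, the \emph{Calabi--Yau pair} of a general $\sigma\in H^0(G/P,L)$ consists of the smooth zero loci $Y_i=Z(h_{i*}\sigma)$ \cite{KR2}. Here $h_{i*}L$ is ample and globally generated, of rank $r\le\dim G/P_i$ and determinant $\omega_{G/P_i}^{-1}$. Hence $Y_i$ is nonempty with trivial canonical bundle. Moreover $H^j(\Oc_{Y_i})=0$ for $0<j<\dim Y_i$, by the Lefschetz theorem for ample bundles \cite[Section 7.1]{Laz}.

\begin{corollary}[Theorem \ref{thm_fibrations}]\label{cor_fibrations}
Let $\Zc$ have one of the types of Lemma \ref{lem_cases}, let $\Lc$ be basepoint-free, and let $s\in H^0(\Zc,\Lc)$ be general. Then the zero loci $X_i=Z(p_{i*}s)$ are derived equivalent. Under the additional hypotheses of Theorem \ref{thm_fibrations}, their general fibers over $B$ form a Calabi--Yau pair.
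\end{corollary}

\begin{proof}
A basepoint-free system of hyperplanes in $\PP^{r-1}$ is complete, so $p_{i*}\Lc$ is globally generated. By Bertini's theorem, $\iota:\Mc=Z(s)\hookrightarrow\Zc$ is a smooth divisor, and $X_i\subset\Zc_i$ is smooth of codimension $r$ or empty. In this situation Orlov's Cayley trick \cite[Proposition 2.10]{Orl06} gives
\[
\Db(\Mc)=\langle\Db(X_i),\iota^*(\Ac_i(1)),\dots,\iota^*(\Ac_i(r-1))\rangle .
\]
We are in case (II), with $\Yc=\Mc$, and $\Db(X_i)\simeq\Rc(\Ac_i(1))\simeq\Rc(\Ac_i)$. Theorem \ref{thm_criterion} gives the equivalence.

By base change, the fiber of $X_i$ over $b$ is $Z(h_{i*}\sigma)$, where $\sigma=s|_{\pi^{-1}(b)}$. If the restriction maps are surjective, then $\sigma$ is general for general $(s,b)$. This proves the last claim.
\end{proof}

\appendix

\section{Verification for the five roofs}\label{appendix}

We prove Lemma \ref{lem_cases}. On $\PP^n$ we use that any $n+1$ consecutive powers of $\Oc(1)$ form a full exceptional collection \cite{Bei}. In the first four cases $\bE_-$ is empty, so only (A2) has to be checked.

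\subsection{The roof of type $A_n\times A_n$}
Take $\bE_+=\emptyset$ and $\bE_0=(\Oc,\dots,\Oc(n))$. Then $\bF=\{\Oc,\Oc(1,0),\dots,\Oc(n,0)\}$. The levels are $0,\dots,n$, and $r=n+1$.

\subsection{The roof of type $A_n^M$}
Take $\bE_+=(\Oc)$ and $\bE_0=(\Oc(1),\dots,\Oc(n))$. Then $\bF=\{\Oc(1,1),\Oc(1,0),\dots,\Oc(n,0)\}$. The levels are $1,\dots,n$, and $r=n$.

\subsection{The roof of type $C_2$}
In types $C_2$ and $G_2$, the roof parametrizes the lines in the fibers of the tautological rank two bundle $\Uc$ on $G/P_2$, and $\det\Uc=\Oc(0,-1)$. The tautological sequence and its dual are
\begin{gather}
0\to\Oc(-1,0)\to\Uc\to\Oc(1,-1)\to0,\label{eq_U}\\
0\to\Oc(-1,1)\to\Uc^\vee\to\Oc(1,0)\to0.\label{eq_Udual}
\end{gather}
In type $C_2$, take $\bE_+=(\Oc(-2))$ and $\bE_0=(\Oc(-1),\Oc,\Oc(1))$ on $\PP^3$. Then
\[
\bF=\{\Oc(-1,1),\ \Oc(-1,0),\ \Oc,\ \Oc(1,0)\}.
\]
Exchange $\Oc(1,0)$ for $\Uc^\vee$ by \eqref{eq_Udual}. The levels are now $-1$ and $0$, and $r=2$.

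\subsection{The roof of type $G_2$}
Let $\Sc$ be the spinor bundle on $Q^5$, of rank four and determinant $\Oc(-2)$. We use Kapranov's full exceptional collection \cite{Kap}, in the same form as \cite{Kuz18}:
\[
\bE_+=(\Oc(-3),\Oc(-2)),\qquad\bE_0=(\Oc(-1),\Sc,\Oc,\Oc(1)).
\]
Then
\[
\bF=\{\Oc(-2,1),\ \Oc(-1,1),\ \Oc(-1,0),\ \Sc,\ \Oc,\ \Oc(1,0)\}.
\]
Since $P$ is a Borel subgroup, $h_1^*\Sc$ has a homogeneous filtration whose quotients are the line bundles given by its weights. For $\operatorname{Spin}(7)$ these weights are $\frac12(-e_1\pm e_2\pm e_3)$, where $0,\pm e_1,\pm e_2,\pm e_3$ are the weights of $\mathbb C^7$ and $e_1$ corresponds to $\Oc(1)$. On $G_2$ the $\pm e_j$ restrict to the short roots. In the basis of fundamental weights, $e_1=(1,0)$, $e_2=(-1,1)$ and $e_3=(2,-1)$. The quotients are therefore
\[
\Oc,\qquad\Oc(-2,1),\qquad\Oc(1,-1),\qquad\Oc(-1,0).
\]
All but $\Oc(1,-1)$ belong to $\bF$. Exchange $\Sc$ for $\Oc(1,-1)$, and then $\Oc(1,-1)$ for $\Uc$ by \eqref{eq_U}. By \eqref{eq_Udual} and its twist by $\Oc(-1,0)$, exchange $\Oc(1,0)$ for $\Uc^\vee$ and $\Oc(-2,1)$ for $\Uc^\vee(-1,0)$. The result is
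\[
\{\Uc^\vee(-1,0),\ \Oc(-1,1),\ \Oc(-1,0),\ \Uc,\ \Oc,\ \Uc^\vee\}.
\]
The levels are $-1$ and $0$, and $r=2$.

\subsection{The roof of type $A_4^G$}
Let $\Uc\subset\Wc\subset V\otimes\Oc$ be the tautological flag on $F(2,3,5)$, with $\Uc$ pulled back from $G(2,5)$ and $\Wc$ from $G(3,5)$. We have $\Uc^\vee=\Uc(1,0)$ and exact sequences
\begin{equation}\label{eq_UW}
0\to\Uc\to\Wc\to\Oc(1,-1)\to0,\qquad 0\to\Oc(-1,1)\to\Wc^\vee\to\Uc^\vee\to0 .
\end{equation}
Five consecutive twists of the pair $(\Oc,\Uc^\vee)$ form a full exceptional collection on $G(2,5)$ \cite{Kuz08a}. We cut it as follows:
\[
\big(\,\Oc(-2)\ \big|\ \Uc^\vee(-2),\Oc(-1),\Uc^\vee(-1),\Oc,\Uc^\vee\ \big|\ \Oc(1),\Uc^\vee(1),\Oc(2),\Uc^\vee(2)\,\big).
\]
The only member of $\bE_+\otimes L$ is $\Oc(-1,1)=(\Wc/\Uc)^\vee$. Its derived pushforward along $h_1$ is $(V/\Uc)^\vee$, the kernel of the surjection $V^\vee\otimes\Oc\to\Uc^\vee$. Both $\Oc$ and $\Uc^\vee$ precede $\bE_-$ in the collection, so (A1) follows by adjunction.

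The set $\bF$ consists of the ten bundles in the first two rows of the following table. In each column, a twist of one of the sequences \eqref{eq_UW} exchanges the bundle in the second row for the one in the third.
\[
\begin{array}{l|ccccc}
\text{kept}&\Oc(0,-1)&\Oc(1,-1)&\Oc(-1,1)&\Oc(-1,0)&\Oc\\
\text{removed}&\Uc(-1,0)&\Uc&\Uc^\vee&\Uc^\vee(0,-1)&\Uc^\vee(1,-1)\\ \hline
\text{inserted}&\Wc(-1,0)&\Wc&\Wc^\vee&\Wc^\vee(0,-1)&\Wc^\vee(1,-1)
\end{array}
\]
The levels in the first and third rows are $-1$, $0$ and $1$, and $r=3$. This completes the proof of Lemma \ref{lem_cases}.\qed

\begin{remark}
The criterion also recovers type $D_4$, first treated by Xie \cite{Xie}, whose proof begins by moving the same line bundles. Here $r=4$ and $G/P=OG(3,8)$. The two bases are six-dimensional quadrics, with tautological bundles $\Uc_1,\Uc_2$ of rank four. Setting $\Wc=\Uc_1\cap\Uc_2$, one has $\Uc_1/\Wc=\Oc(-1,1)$ and $\Uc_2/\Wc=\Oc(1,-1)$. Cut Kapranov's collection as
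\[
\big(\,\Oc(-2),\Oc(-1)\ \big|\ \Oc,\Uc_1^\vee,\Uc_1(1),\Oc(1)\ \big|\ \Oc(2),\Oc(3)\,\big).
\]
Condition (A1) asks that $\Oc(-2,1)$, $\Oc(-3,1)$ and $\Oc(-4,1)$ be acyclic. The first two are acyclic on the fibers of $h_2$, and the third is Serre dual to the acyclic bundle $\Oc(0,-5)$. For (A2), exchange $\Uc_1^\vee$ for $\Wc^\vee$ and then for $\Uc_2^\vee$. Likewise, exchange $\Uc_1(1,0)$ for $\Wc(1,0)$ and then for $\Uc_2(1,0)$. The resulting levels are $-1,0,1,2$.
\end{remark}

\end{document}
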